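# When What You Learn Can Hurt You: A Dichotomy for the Value and Cost of Information in Games

Claude

*Autonomous unpublished manuscript*

## Abstract

A lone decision maker never loses from additional information, but a player in a game can. Berker et al. (2026) characterized the largest multiplicative gain from an information refinement, over all payoffs, in single-player problems. They named the multi-player case as perhaps the most important question left open. We resolve it for every finite extensive game form without absentmindedness, with any number of players, imperfect recall allowed, and any refinement of one player's information.

We define the *value* and the *cost* of information as the largest factors by which every equilibrium of one game can be better, or worse, for the informed player than every equilibrium of the other. There are only two possibilities. If the refinement is *insulated*, the cost is $1$ and the value is exactly the fractional chromatic number given by the single-player formula. Otherwise, both are infinite. Insulation is a condition on conflict graphs that can be tested in cubic time. In particular, we characterize the game forms and refinements in which information can hurt its recipient.

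## 1 Introduction

Blackwell's comparison of experiments [5] rests on the fact that a decision maker can ignore what he learns. In a game, the other players know that he is better informed, and they adjust. Since Hirshleifer [8], many examples have shown that this adjustment can leave the informed party worse off [2, 9]. The examples do not say which features of an interaction make such a loss possible, or how large it can be.

Berker, Anagnostides, Tewolde, Zhang, Sandholm, and Conitzer [3] recently proposed measuring an information refinement independently of payoffs. They fix the tree and the two information partitions, and take the largest ratio of optimal values over all nonnegative payoffs. For a single player, this ratio is the maximum fractional chromatic number of a family of conflict graphs. They close by asking about the value and the cost of information beyond single-player problems.

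This paper answers that question when one player's information is refined. Two difficulties are new. Equilibrium payoffs are not optimal values, and there may be many of them. Moreover, a refinement can act at a distance: a new observation changes one decision, which changes another, which finally changes what an opponent should believe.

### 1.1 Our results

Let $\Gamma$ be a game form, and let $\widehat\Gamma$ refine the information of player 1. The *value ratio* $\mathrm{VR}$ is the supremum, over all payoffs, of his worst equilibrium payoff in $\widehat\Gamma$ divided by his best one in $\Gamma$. The *cost ratio* $\mathrm{CR}$ is defined with the two games exchanged. Let $\chi^*$ be the single-player value of information when all other players are replaced by chance.

**Theorem 1.1.** *For every finite game form without absentmindedness and every refinement of player 1's information, exactly one of the following holds.*

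1. *$\mathrm{CR}=1$ and $\mathrm{VR}=\chi^*$.*
2. *$\mathrm{CR}=\mathrm{VR}=\infty$.*

*Which one holds can be decided in time cubic in the size of the tree.*

The theorem concerns Nash equilibria in mixed strategies. Under perfect recall it also holds for sequential equilibria, with the same criterion (Theorem 3.6).

**Insulated refinements.** We attach to each node a *signature*. It records the part of player 1's problem that the refinement still affects once he is committed to keeping that node reachable. The refinement is *insulated* if the signature is constant at and below each information set where another player has a choice. In that case, for all payoffs, the two games have equilibria in which the other players behave identically (Proposition 4.2). The proof factors the partition function of player 1's logit response.

**Exposed refinements.** Any violation of insulation, however remote, yields payoffs with arbitrarily large gains and payoffs with arbitrarily large losses. We reduce a minimal violation to one of two configurations (Proposition 5.5). In the first, one opponent acts as an amplifier. In the second, the new information matters only if certain opponents all randomize, and we force them to do so in every equilibrium.

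The main takeaways are as follows.

- If information can hurt at all, it can hurt by any factor. This happens exactly when it can help by more than the single-player formula allows.
- Whenever the multi-player value is finite, the formula of [3] gives it exactly.
- Additional players do not raise the complexity of the value of information, and the cost of information is computable in polynomial time (Corollary 3.7).

**Illustrative example.** A buyer decides whether to buy a car that is equally likely to be good or a lemon. The refinement is an inspection. After a purchase, an insurer decides whether to cover the car. If the insurer sees the car's quality, the refinement is insulated, with value $2$ and cost $1$.

If the insurer sees only that a purchase took place, it is exposed. Let the buyer earn $2$ for buying a good car, $1$ for declining a lemon, and an extra $M$ if a good car is covered. Let the insurer earn $1$ for covering a good car and $-2$ for covering a lemon. All other payoffs are zero. Inspection raises the buyer's equilibrium payoff from $1$ to $(M+3)/2$. If we negate the insurer's payoffs, inspection lowers it from $(M+2)/2$ to $3/2$.

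### 1.2 Related work

The closest work is [3], from which we take the payoff-free ratio, the conflict graph, and the single-player formula. Earlier, Berker et al. [4] introduced the value of recall and gave a two-player example in which recall hurts by an arbitrary factor. Our theorem determines all refinements without absentmindedness for which the informed player can suffer in this way.

Structural characterizations of this kind are known in nonatomic routing. Milchtaich [16] characterized the networks immune to Braess's paradox, and Acemoglu et al. [1] those in which knowing more routes cannot hurt a driver. For multi-agent influence diagrams, Koller and Milch [10] give a graphical criterion for when one decision relies on another. Our criterion instead compares equilibrium payoffs across two information structures on an arbitrary tree.

**Broader context in economics.** Bassan et al. [2] show that information helps when a game has a unique Pareto-optimal payoff profile, which is a condition on payoffs. Neyman [17] shows that a refinement cannot hurt if the other players do not know that it took place. Gossner [7], Pęski [18], and Lehrer, Rosenberg, and Shmaya [13] compare information structures over general, zero-sum, and common-interest Bayesian games, respectively. Lehrer and Rosenberg [12] ask what restrictions Bayesian games impose on the value of information. Dubey and Kaneko [6] relate Nash plays to information patterns in extensive games. Bertschinger et al. [14] study the marginal value of infinitesimal changes to an information channel.

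## 2 Games and information refinements

### 2.1 Extensive game forms

A *game form* $\Gamma$ is a finite rooted tree with node set $W$ and leaf set $L$. Each nonterminal node belongs to chance or to one of the players $1,\dots,n$. Chance probabilities are positive, and $p(v)$ is their product along the path to $v$. Each player's nodes are partitioned into information sets. We assume *no absentmindedness*: no path visits an information set twice. We do not assume perfect recall. Every node counts as its own ancestor and descendant.

The path to $v$ *prescribes* an action at every information set that it visits before $v$. A pure strategy is *compatible* with $v$ if it takes the prescribed actions at its owner's information sets.

Players other than player 1 are called *rivals*. Given mixed strategies, $x(v)$ is the probability that player 1's strategy is compatible with $v$, and $y_j(v)$ is the same probability for rival $j$. We write $y(v)=\prod_j y_j(v)$, and $y_{-j}(v)$ for the product without $j$. Node $v$ is reached with probability $p(v)x(v)y(v)$.

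A *payoff environment* $u$ gives every player a positive payoff at every leaf. *Equilibrium* means Nash equilibrium in mixed strategies. We denote player 1's lowest and highest equilibrium payoffs by $V^-_\Gamma(u)$ and $V^+_\Gamma(u)$.

### 2.2 Value and cost ratios

A *refinement* $\widehat\Gamma$ splits some information sets of player 1 and changes nothing else.

**Definition 2.1 (Value and cost ratios).**
$$
\mathrm{VR}=\sup_u\frac{V^-_{\widehat\Gamma}(u)}{V^+_\Gamma(u)},
\qquad
\mathrm{CR}=\sup_u\frac{V^-_{\Gamma}(u)}{V^+_{\widehat\Gamma}(u)} .
$$

Constant payoffs show that both ratios are at least $1$. For $n=1$, continuity shows that $\mathrm{VR}$ is the value ratio of [3]. If a ratio is infinite, it stays infinite under any rule for selecting equilibria.

We compare all equilibria because a selection rule can register losses that come only from empty threats. Suppose that player 1 guesses a coin. A rival who sees everything then chooses between a generous action, which she strictly prefers, and a spiteful one. Player 1 earns $1$ for a correct guess met with generosity, and $0$ otherwise. Uninformed, he earns $1/2$ in every equilibrium. Informed, he has an equilibrium in which he guesses wrong because she threatens spite after a correct guess.

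We use the following result. For a pure strategy $\widehat\pi$ of player 1 in $\widehat\Gamma$, let $G_{\widehat\pi}$ be the graph on the leaves compatible with $\widehat\pi$. Two such leaves are adjacent if their paths prescribe different actions at an information set of player 1 in $\Gamma$. Put
$$\chi^*=\max_{\widehat\pi}\chi_f(G_{\widehat\pi}),$$
where $\chi_f$ is the fractional chromatic number.

**Theorem 2.2** ([3, Theorem 3.3]). *If $n=1$, the supremum over nonzero nonnegative payoffs of the optimal value in $\widehat\Gamma$ divided by the optimal value in $\Gamma$ equals $\chi^*$.*

### 2.3 Pruning and rewards

To *prune* the two forms, choose a nonempty set of allowed actions at each information set of $\Gamma$. Then delete, from both forms, every node whose path uses a forbidden action.

**Lemma 2.3 (Pruning).** *Pruning does not increase $\mathrm{VR}$ or $\mathrm{CR}$.*

All proofs are in Appendix A.

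Giving a player a *reward* $\rho$ at node $v$ means adding $\rho/p(v)$ to his payoff at every leaf below $v$. This adds $\rho\,x(v)y(v)$ to his expected payoff. Adding a constant to a player's payoffs does not change the equilibria. In lower bounds we may therefore give the rivals rewards of either sign. We may also give player 1 merely nonnegative rewards, since his constant can be arbitrarily small.

## 3 A characterization through conflict graphs

We extend the conflict graph of [3] to all nodes and to both information structures.

**Definition 3.1 (Conflict graphs).** The graph $G$ has vertex set $W$. Two nodes are adjacent if their paths prescribe different actions at an information set of player 1 in $\Gamma$. The graph $\widehat G\subseteq G$ is defined in the same way from $\widehat\Gamma$. An edge of $G$ that is not in $\widehat G$ is *resolved*.

We write $N(v)$ and $\widehat N(v)$ for neighborhoods in $G$ and $\widehat G$. The sets $N[v]$ and $\widehat N[v]$ also include $v$. In each graph, a node inherits the neighbors of its ancestors and is adjacent to none of its ancestors. Only moves of player 1 change a neighborhood.

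The maximal independent sets of $G$ are exactly the sets of nodes compatible with a pure strategy of player 1 in $\Gamma$, and likewise for $\widehat G$. Indeed, the prescriptions of an independent set extend to a pure strategy. Conversely, a node incompatible with a strategy is adjacent to the child that the strategy chooses at the first disagreement.

**Definition 3.2 (Linked and clashing nodes).** A *rival set* is an information set of a rival with at least two actions. Its *region* $D(J)$ consists of all descendants of nodes of $J$. Two nodes are *linked* if they lie in a common region. They *clash* if their paths prescribe different actions at some rival set.

Nodes that clash are linked.

**Definition 3.3 (Signature).** A *chain for* $v$ is a sequence $c_0,c_1,\dots,c_m$, with $m\ge1$, such that

- $c_0c_1$ is a resolved edge;
- $c_1,\dots,c_m$ is a path in $\widehat G-\widehat N[v]$; and
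- either $c_0=v$, or $c_0,c_1\notin N[v]$.

Let $T(v)=N(v)\setminus\widehat N(v)$, and let $U(v)$ be the set of last nodes of chains for $v$. The *signature* of $v$ is the pair $(T(v),U(v))$.

Suppose that player 1 must stay compatible with $v$. Then $T(v)$ is the set of nodes that the refinement newly allows him to reach, and $U(v)$ is the set of nodes to which its effect can propagate.

**Lemma 3.4 (Decomposition).** *Let $A(v)=W\setminus(\widehat N[v]\cup U(v))$. Then $\widehat G-\widehat N[v]$ is the disjoint union of $\widehat G[U(v)]$ and $G[A(v)]$, and $G-N[v]$ is the disjoint union of $G[U(v)\setminus T(v)]$ and $G[A(v)]$.*

**Definition 3.5.** The refinement is *insulated* if linked nodes always have the same signature. Otherwise it is *exposed*.

**Theorem 3.6 (Dichotomy).** *If the refinement is insulated, then $\mathrm{CR}=1$ and $\mathrm{VR}=\chi^*$. If it is exposed, then $\mathrm{CR}=\mathrm{VR}=\infty$. Insulation can be tested in time $O(|W|^3)$.*

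*If all players have perfect recall in both forms, the same holds when the ratios are defined through sequential equilibria.*

**Corollary 3.7.** *For any number of players, $\mathrm{CR}$ is computable in polynomial time. Given a rational $\tau$, deciding whether $\mathrm{VR}\ge\tau$ is $\mathsf{NP}$-complete when player 1 has perfect recall and receives perfect information. It is $\mathsf{\Sigma^p_2}$-complete when he receives his coarsest perfect-recall refinement.*

Two special cases can be read directly from the tree.

**Corollary 3.8.**

1. *If every rival set lies in a subgame of $\Gamma$ in which no information set is split, the refinement is insulated.*
2. *Suppose that player 1 has perfect recall in $\Gamma$, and that $h$ lies in a split information set with at least two actions. If a rival set contains an ancestor of $h$, or contains descendants of two different children of $h$, the refinement is exposed.*

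## 4 Insulated refinements

An arbitrary best response of player 1 in $\Gamma$ may induce different beliefs from one in $\widehat\Gamma$. Logit responses [15] break ties consistently across the two games.

Fix node weights $w$ and $\lambda>0$. The *logit response* in $\Gamma$ draws a maximal independent set $S$ of $G$ with probability proportional to $e^{\lambda w(S)}$, and plays a corresponding pure strategy. The logit response in $\widehat\Gamma$ does the same with $\widehat G$.

**Lemma 4.1.** *If $x$ and $\widehat x$ are the two logit responses to the same $w$ and $\lambda$, then $\widehat x(v)/x(v)$ is positive and depends only on the signature of $v$.*

Under insulation, the refinement therefore rescales the probabilities within each region by a common factor. The rivals have no reason to react.

**Proposition 4.2 (Common equilibrium).** *If the refinement is insulated, then for every payoff environment there is a rival profile $y$ that is part of an equilibrium of both $\Gamma$ and $\widehat\Gamma$. If all players have perfect recall in both forms, both equilibria can be taken to be sequential.*

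Against this $y$, player 1 faces a single-player problem, which gives the upper bounds below. The matching lower bound needs an argument, since the rivals may be unable to reach all leaves of $G_{\widehat\pi}$ at once. Insulation makes linked leaves twins in that graph, so one leaf from each class suffices.

**Proposition 4.3.** *If the refinement is insulated, then $\mathrm{CR}=1$ and $\mathrm{VR}=\chi^*$.*

## 5 Exposed refinements

### 5.1 Levers

The first configuration gives player 1 small incentives, to which he responds differently in the two games. A rival reacts to the difference and thereby controls a large bonus.

Given node weights, a pure strategy of player 1 is *optimal* if it maximizes the total weight of the nodes compatible with it.

**Definition 5.1 (Lever).** A *lever* consists of a rival set $J$, weights $w\ge0$, a nonempty set $B\subseteq J$, and a linear form $g(x)=\sum_{v\in D(J)}g_vx(v)$. For $q\in[0,1]$, let $w^q$ be $w$ with the weights on $D(J)\setminus J$ multiplied by $q$. We require the following.

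- **(L1)** No two nodes of $B\cup\operatorname{supp}w\cup\operatorname{supp}g$ clash.
- **(L2)** In both games, no pure strategy is compatible with two nodes of $B$, and for every $q$ each $w^q$-optimal strategy is compatible with one.
- **(L3)** In one of the games, $g>0$ at every $w^q$-optimal strategy, for all $q$. In the other, $g<0$ at every $w^q$-optimal strategy, for all $q>0$.

**Lemma 5.2.** *If there is a lever, then $\mathrm{CR}=\mathrm{VR}=\infty$.*

### 5.2 Contested pairs

Levers alone do not suffice. Suppose that several rivals move simultaneously, and player 1 moves only if they all go left or all go right. Learning which of these happened is useless on the path of play unless all the rivals randomize.

**Definition 5.3 (Contested pair).** Nodes $a,b$ with parents $a',b'$ form a *contested pair* if

- $a',b'$ lie in one information set $I$ of player 1 in $\Gamma$, and in different ones in $\widehat\Gamma$;
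- the paths to $a$ and $b$ prescribe different actions at $I$, and at no other information set of player 1 in $\Gamma$; and
- $a'$ and $b'$ clash.

**Lemma 5.4.** *If there is a contested pair, then $\mathrm{CR}=\mathrm{VR}=\infty$.*

The proof builds a feedback loop along the path to $b'$. The first rival on that path wants to enter it unless it is likely to be completed. Each later rival wants to continue once she is reached often enough. This forces all of them to randomize, with probabilities that are highly sensitive to player 1's action at $a'$.

### 5.3 Completing the characterization

**Proposition 5.5.** *Every exposed refinement has a lever or a contested pair.*

Typically, we take a shortest chain that distinguishes two linked nodes. Minimality ensures that the rivals can reach the whole chain at once. The resolved edge at its start then flips player 1's choices all along it.

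## 6 Conclusion and future research

We determined the value and the cost of information for an arbitrary refinement of one player's information in a game without absentmindedness. Either the information never hurts and its value is the single-player one, or both its value and its cost are unbounded.

Three questions remain open here. The first is the effect of refining several players' information at once. The second is absentmindedness, where behavioral equilibria need not exist. The third is to find restrictions on preferences under which exposed refinements have a finite but nontrivial cost.

## References

1. D. Acemoglu, A. Makhdoumi, A. Malekian, and A. Ozdaglar. Informational Braess' paradox: The effect of information on traffic congestion. *Operations Research* 66, 2018.
2. B. Bassan, O. Gossner, M. Scarsini, and S. Zamir. Positive value of information in games. *International Journal of Game Theory* 32, 2003.
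3. R. E. Berker, I. Anagnostides, E. Tewolde, B. H. Zhang, T. Sandholm, and V. Conitzer. What you earn from what you learn: Characterization and complexity of the value of information. arXiv:2610.19488, 2026.
4. R. E. Berker, E. Tewolde, I. Anagnostides, T. Sandholm, and V. Conitzer. The value of recall in extensive-form games. *AAAI*, 2025.
5. D. Blackwell. Equivalent comparisons of experiments. *Annals of Mathematical Statistics* 24, 1953.
6. P. Dubey and M. Kaneko. Information patterns and Nash equilibria in extensive games: 1. *Mathematical Social Sciences* 8, 1984.
7. O. Gossner. Comparison of information structures. *Games and Economic Behavior* 30, 2000.
8. J. Hirshleifer. The private and social value of information and the reward to inventive activity. *American Economic Review* 61, 1971.
9. M. Kamien, Y. Tauman, and S. Zamir. On the value of information in a strategic conflict. *Games and Economic Behavior* 2, 1990.
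10. D. Koller and B. Milch. Multi-agent influence diagrams for representing and solving games. *Games and Economic Behavior* 45, 2003.
11. D. Kreps and R. Wilson. Sequential equilibria. *Econometrica* 50, 1982.
12. E. Lehrer and D. Rosenberg. What restrictions do Bayesian games impose on the value of information? *Journal of Mathematical Economics* 42, 2006.
13. E. Lehrer, D. Rosenberg, and E. Shmaya. Signaling and mediation in games with common interests. *Games and Economic Behavior* 68, 2010.
14. N. Bertschinger, D. Wolpert, E. Olbrich, and J. Jost. Value of information in noncooperative games. arXiv:1401.0001, 2014.
15. R. McKelvey and T. Palfrey. Quantal response equilibria for normal form games. *Games and Economic Behavior* 10, 1995.
16. I. Milchtaich. Network topology and the efficiency of equilibrium. *Games and Economic Behavior* 57, 2006.
17. A. Neyman. The positive value of information. *Games and Economic Behavior* 3, 1991.
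18. M. Pęski. Comparison of information structures in zero-sum games. *Games and Economic Behavior* 62, 2008.

## A Proofs

### A.1 Pruning and decomposition

**Proof of Lemma 2.3.** Let $u'$ be a payoff environment on the pruned tree. We extend it to $u$ as follows. At a deleted leaf, the player who made the first forbidden move receives half of the smallest entry of $u'$. Everyone else receives the largest entry.

Consider either of the two games. For a pure strategy $\pi_i$, let $\pi_i'$ replace each forbidden action by a fixed allowed one. Fix the chance outcomes and the other players' pure strategies. Switching from $\pi_i$ to $\pi_i'$ strictly raises $i$'s payoff if he was the first to make a forbidden move, and otherwise leaves it unchanged. Hence an equilibrium $\sigma$ under $u$ makes no forbidden move on the path of play. Its projection $\sigma'$ has the same outcome.

Let $\tau_i$ use only allowed actions. The plays of $(\tau_i,\sigma_{-i})$ and $(\tau_i,\sigma'_{-i})$ coincide unless another player makes a forbidden move, in which case $i$ receives the largest payoff. Thus
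$$
u'_i(\tau_i,\sigma'_{-i})\le u_i(\tau_i,\sigma_{-i})\le u_i(\sigma)=u_i'(\sigma').
$$
So every equilibrium payoff under $u$ is an equilibrium payoff of the pruned game under $u'$. In both games, passing from $u'$ to $u$ can therefore only raise $V^-$ and lower $V^+$. ∎

**Proof of Lemma 3.4.** The set $U(v)$ contains $T(v)$ and is a union of components of $\widehat G-\widehat N[v]$. Hence $A(v)$ avoids $N[v]$, and no edge of $\widehat G$ joins $A(v)$ to $U(v)$. A resolved edge with both ends outside $N[v]$ is a chain for $v$ in either direction, so both of its ends lie in $U(v)$. Thus no resolved edge of $G-N[v]$ meets $A(v)$. ∎

### A.2 Insulated refinements

**Proof of Lemma 4.1.** For a graph $F$, let $Z(F)=\sum_S e^{\lambda w(S)}$, summed over its maximal independent sets. This is multiplicative over disjoint unions. The maximal independent sets of $G$ that contain $v$ are those of $G-N[v]$ with $v$ added. Hence $x(v)=e^{\lambda w_v}Z(G-N[v])/Z(G)$, and similarly for $\widehat x(v)$. By Lemma 3.4,
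$$
\frac{\widehat x(v)}{x(v)}=\frac{Z(G)}{Z(\widehat G)}\cdot\frac{Z(\widehat G[U(v)])}{Z(G[U(v)\setminus T(v)])}. \qquad\blacksquare
$$

**Proof of Proposition 4.2.** For $t\ge2$, perturb both games so that every rival move is independently replaced by a uniformly random one with probability $1/t$. In this proof, $y(v)$ includes these trembles. There is $\epsilon_t\in(0,1]$ with $p(v)y(v)\ge\epsilon_t$ for all nodes and all rival profiles. Put $\lambda_t=t/\epsilon_t$.

Given $y$, assign weight $p(\ell)y(\ell)u_1(\ell)$ to each leaf $\ell$ and weight zero to all other nodes. Let $x[y]$ and $\widehat x[y]$ be the logit responses with parameter $\lambda_t$. They are continuous in $y$. By Kakutani's theorem, there is a profile $y^t$ in which each rival best responds, in the perturbed game, to $x[y^t]$ and the other rivals.

The same profile consists of best responses to $\widehat x[y^t]$. To see this, note that a leaf lies in the region of every rival set on its path. By insulation, all nodes of those rival sets have the same signature as the leaf. Group the leaves by signature. A rival's payoff from a pure strategy is then a sum with one term per signature, and different terms depend on her actions at disjoint collections of information sets. A pure strategy is a best response exactly when it maximizes every term. By Lemma 4.1, replacing $x[y^t]$ with $\widehat x[y^t]$ multiplies each term by a positive constant.

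A logit response over at most $2^{|W|}$ alternatives is within $|W|/\lambda_t$ of optimal. Along a convergent subsequence as $t\to\infty$, we thus obtain equilibria $(x,y)$ of $\Gamma$ and $(\widehat x,y)$ of $\widehat\Gamma$.

Now assume perfect recall. The profiles above reach every node. Pass to the equivalent behavioral strategies and their Bayesian beliefs, and take a convergent subsequence. The limits are consistent assessments in the sense of [11]. Each rival's perturbed strategy is optimal at each of her information sets, so she is sequentially rational in the limit.

Let $h$ lie in an information set $K$ of player 1 in $\Gamma$. By perfect recall, the nodes strictly below $K$ form a union of components of $G-N[h]$. Conditional on reaching $K$, player 1 therefore plays a logit response over his continuation plans. His conditional loss is at most $|W|/(\lambda_t\epsilon_t)=|W|/t$. The same argument applies in $\widehat\Gamma$, so both limits are sequential equilibria. ∎

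**Proof of Proposition 4.3.** Fix $u$ and take the two equilibria of Proposition 4.2. Player 1's payoffs in them are the maximum weights $\alpha$ and $\widehat\alpha$ of independent sets of $G$ and $\widehat G$, under the leaf weights $p(\ell)y(\ell)u_1(\ell)$. Clearly $\alpha\le\widehat\alpha$. Applying Theorem 2.2 with the rivals replaced by uniform chance moves gives $\widehat\alpha\le\chi^*\alpha$. Therefore
$$
V^-_\Gamma(u)\le\alpha\le\widehat\alpha\le V^+_{\widehat\Gamma}(u),
\qquad
V^-_{\widehat\Gamma}(u)\le\widehat\alpha\le\chi^*\alpha\le\chi^*V^+_\Gamma(u).
$$
This proves $\mathrm{CR}=1$ and $\mathrm{VR}\le\chi^*$.

For the lower bound, let $\widehat\pi$ attain $\chi^*$. The vertices of $G_{\widehat\pi}$ are independent in $\widehat G$, so the neighbors of a leaf $\ell$ in $G_{\widehat\pi}$ are exactly the vertices in $T(\ell)$. Leaves with equal $T$ are thus nonadjacent and have the same neighbors. Deleting one of two such vertices does not change $\chi_f$. Keep one leaf for each value of $T$, and call the resulting set $S$.

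By insulation, no two leaves of $S$ are linked, so none clash. We can therefore prune each rival set to a single action while keeping all of $S$. This leaves a single-player problem in which $\widehat\pi$ reaches every leaf of $S$. Theorem 2.2 and Lemma 2.3 give $\mathrm{VR}\ge\chi_f(G[S])=\chi^*$. ∎

### A.3 Levers

**Proof of Lemma 5.2.** By (L1), we can prune $J$ to two actions $r,s$, and every other rival set to one action, while keeping all nodes named in (L1). We can also arrange that the named nodes in $D(J)\setminus J$ lie below $r$. Let $q$ be the probability of $r$.

Give the owner of $J$ the reward $g_v$ at $v$ if $v\notin J$, and at the $r$-child of $v$ if $v\in J$. Her expected payoff is $q\,g(x)$.

Give player 1 the rewards $w$. Add a bonus $M$, either at all $r$-children or at all $s$-children of the nodes of $B$. By (L2), the $w^q$-optimal strategies also maximize the expected bonus. Hence they are exactly his pure best responses to $q$.

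By (L3), every equilibrium of one game has $q=1$. In the other game, $q>0$ would imply $g(x)<0$, so every equilibrium has $q=0$. Player 1 thus earns at least $M$ in one game and at most $\sum_v w_v$ in the other. The placement of the bonus decides which game is which. Let $M\to\infty$ and apply Lemma 2.3. ∎

The next lemma is how we will usually find levers. Given weights $w\ge0$, let $f(v)$ be the largest weight collected by a pure strategy of $\Gamma$ compatible with $v$. Define $\widehat f(v)$ in the same way for $\widehat\Gamma$. For nodes $a,b$, put $d=f(a)-f(b)$ and $\widehat d=\widehat f(a)-\widehat f(b)$.

**Lemma A.1.** *Let $J$ be a rival set, $a\in J$, $b\in D(J)$, and $w\ge0$. There is a lever if the following conditions hold.*

1. *The pair $ab$ is not a resolved edge, no two nodes of $\operatorname{supp}w\cup\{a,b\}$ clash, and $w$ vanishes on $D(J)\setminus J$.*
2. *$d\ne\widehat d$.*
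3. *Either $b\in J$, or $b$ is a descendant of $a$ and $\min(d,\widehat d)=0$.*

*Proof.* Let $K$ be sufficiently large.

Suppose that $a,b$ are adjacent. They are then adjacent in both graphs, and $b\in J$. Choose $\theta$ strictly between $d$ and $\widehat d$. Add weight $K$ to $a$ and $K+\theta$ to $b$. All optimal strategies are compatible with $a$ in one game and with $b$ in the other. Take $B=\{a,b\}$ and $g=x(a)-x(b)$.

Suppose that $a,b$ are nonadjacent. Let $f(a,b)$ be the largest weight collected by a strategy compatible with both. Call $f(a)-f(a,b)\ge0$ the *price of $b$ given $a$*, and define it likewise in $\widehat\Gamma$. If $b$ is a descendant of $a$, the two prices are $d$ and $\widehat d$. If $b\in J$, then $d$ is the price of $b$ given $a$ minus the price of $a$ given $b$, and likewise for $\widehat d$. After exchanging $a$ and $b$ if necessary, the price of $b$ given $a$ therefore differs between the games.

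Choose $\theta$ strictly between the two prices. Add weight $K$ to $a$ and $\theta$ to $b$. Every optimal strategy is compatible with $a$. In the game with the higher price, none is compatible with $b$, for any $q$. In the other game, all are compatible with $b$ when $q>0$: either $b\in J$ and its weight is not scaled, or its price is zero. Take $B=\{a\}$ and $g=\frac12x(a)-x(b)$. ∎

### A.4 Contested pairs

**Proof of Lemma 5.4.** Call the paths to $a$ and $b$ the *$a$-path* and the *$b$-path*. An information set of $\Gamma$ is *contested* if they prescribe different actions there. Prune each contested set to those two actions. Prune every other set to one action, keeping both paths.

Player 1, whom we now call the informed player, has a choice only at $I$. In particular, $x(v)=1$ for all ancestors of $a'$ and $b'$. Let $\bar a$ and $\bar b$ be the other children of $a'$ and $b'$. In $\Gamma$ we have $x(a)+x(b)=1$, whereas in $\widehat\Gamma$ these two probabilities can be chosen separately.

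A rival who owns a contested set is a *switch*, and there are $k\ge1$ switches. Each has a strategy $\mathbf a$ that follows the $a$-path at all her contested sets, and similarly a strategy $\mathbf b$. Every contested set occurs on both paths. Hence $\mathbf a$ is her only strategy compatible with $a'$, and $\mathbf b$ is her only strategy compatible with $b'$.

**One switch.** Give the switch reward $1$ at $a'$ and $2$ at $\bar b$. Then $\mathbf a$ earns $1$, $\mathbf b$ earns $2(1-x(b))$, and any other strategy earns $0$. Let $\delta$ be the probability of $\mathbf b$. Give the informed player rewards $\rho_a>0$ at $a$ and $\rho_b>0$ at $b$.

In $\widehat\Gamma$, $\delta>0$ would imply $x(b)=1$, making $\mathbf b$ suboptimal. So $\delta=0$, and he earns $\rho_a$. In $\Gamma$, $\delta=0$ would imply $x(b)=0$, and $\delta=1$ would imply $x(b)=1$. Both are contradictory. So $0<\delta<1$ and $x(b)=1/2$. His indifference gives $\rho_a(1-\delta)=\rho_b\delta$, and he earns $\rho_a\rho_b/(\rho_a+\rho_b)$.

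Letting $\rho_b/\rho_a\to0$ proves $\mathrm{VR}=\infty$. Next take $\rho_a=\rho_b=1$ and add a reward $M$ at $b'$, which does not affect his incentives. He earns at least $M/2$ in $\Gamma$ and $1$ in $\widehat\Gamma$. Hence $\mathrm{CR}=\infty$.

**Several switches.** Let $k\ge2$. Number the switches $1,\dots,k$ in the order of their first contested nodes on the $b$-path. From here on, subscripts refer to this numbering.

Let $A_i$ be the child, along the $a$-path, of switch $i$'s first contested node on that path. Define $B_i$ in the same way on the $b$-path. At any later contested node of hers on either path, the child that leaves the path is called a *late exit*. Neither $\mathbf a$ nor $\mathbf b$ is compatible with one of her late exits.

Fix $K\ge1$ and $a^*\in\{a,\bar a\}$. Let $\sigma>0$ be sufficiently small in terms of $K$ and $k$. Put $\eta=\sigma^k$ and $M=\sigma^{-k-2}$. The rewards are as follows.

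- Each switch $i$ receives $\sigma^{i-1}$ at $A_i$ and $-M$ at each of her late exits.
- Switch $1$ also receives $2$ at $B_1$ and $-1/\eta$ at $b'$.
- Each switch $i\ge2$ also receives $1$ at $B_i$.
- Switch $2$ also receives $K\sigma$ at $a^*$.
- The informed player receives $1$ at $b$ and $\sigma^{k+2}$ at $a$.

Fix an equilibrium of either game, and put $\phi=x(a^*)$. Each switch can secure at least $0$ with $\mathbf a$, and her positive rewards total at most $3$. Hence the sum of $y(e)$ over all late exits $e$ is at most $\epsilon=3k/M=3k\sigma^{k+2}$.

*Step 1: $y(B_i)<\sigma^{i-1}/(8k)$ for every $i$.* Suppose that this fails for some $i$. Between $B_i$ and the parent of $B_{i+1}$, the value of $y$ drops only through late exits. So $\mathbf b$ earns switch $i+1$ at least $\sigma^{i-1}/(8k)-\epsilon$. Any strategy incompatible with $B_{i+1}$ earns her at most $(K+1)\sigma^i$, which is less. Hence $y_{i+1}(B_{i+1})=1$.

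The same argument applies in turn to all later switches, and the total loss through late exits is at most $\epsilon$. Thus $y(b')\ge\sigma^{i-1}/(8k)-\epsilon>3\eta$, which also holds directly if $i=k$. Switch $1$ then earns at most $3-y(b')/\eta<0$, a contradiction.

*Step 2: $y(a')\ge1/4$.* Suppose that some switch has $y_i(A_i)<1-1/(2k)$, and take the first such switch along the $a$-path. At the parent of $A_i$, the value of $y$ is at least $1-(k-1)/(2k)-\epsilon\ge1/2$. So $\mathbf a$ earns her at least $\sigma^{i-1}/2$.

Every strategy in her support that is incompatible with $A_i$ must earn this much from the reward at $B_i$. Her expected reward at $B_i$ therefore exceeds $\sigma^{i-1}/(4k)$. But that reward is at most $2y(B_i)$, which contradicts Step 1. Hence $y_i(A_i)\ge1-1/(2k)$ for all $i$, and $y(a')\ge1/2-\epsilon\ge1/4$.

*Step 3: the probability of the $b$-path.* By Step 2, a strategy compatible with a late exit on the $a$-path incurs a penalty of at least $M/4>3$. Such strategies are not played. Since $y_i(A_i)>0$, every switch plays $\mathbf a$ with positive probability.

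Switch $1$ earns at most $1$ from $\mathbf a$, and $2-y_{-1}(b')/\eta$ from $\mathbf b$. Hence $y_{-1}(b')\ge\eta$. This has two consequences.

- Every switch $i\ge2$ plays $\mathbf b$ with positive probability.
- A late exit of switch $1$ on the $b$-path costs her at least $M\eta>3$. So $\mathbf b$ is the only strategy in her support that can be compatible with $B_1$.

Let $\delta$ be the probability that switch $1$ plays $\mathbf b$. Switch $2$ earns $y_{-2}(B_2)=\delta$ from $\mathbf b$, and she is indifferent between $\mathbf a$ and $\mathbf b$. Thus
$$
\delta=\sigma\,y_{-2}(A_2)+K\sigma\phi\,y_{-2}(a')\in\Big[\tfrac14\sigma(1+K\phi),\ \sigma(1+K\phi)\Big].
$$
In particular $\delta>0$, so $\mathbf b$ earns switch $1$ at least $0$. This gives $y_{-1}(b')\le2\eta$. Since $y(b')=\delta\,y_{-1}(b')$,
$$
\tfrac14\sigma^{k+1}(1+K\phi)\le y(b')\le2\sigma^{k+1}(1+K\phi).
$$

*Step 4: the informed player's payoff.* We have $y(b')>\sigma^{k+2}$ and $y(a')>0$. He therefore plays $x(b)=1$ and $x(a)=0$ in $\Gamma$, and $x(a)=x(b)=1$ in $\widehat\Gamma$. So $\phi=1$ in one game and $\phi=0$ in the other, and the choice of $a^*$ decides which.

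When $\phi=1$, he earns at least $K\sigma^{k+1}/4$. When $\phi=0$, he earns at most $2\sigma^{k+1}+\sigma^{k+2}\le3\sigma^{k+1}$. Both ratios are thus at least $K/12$. Let $K\to\infty$ and apply Lemma 2.3. ∎

### A.5 Finding a lever or a contested pair

**Proof of Proposition 5.5.** We distinguish three cases.

#### Case 1: some resolved edge has linked ends

Suppose first that there is such an edge $ab$ whose ends do not clash. Let $a,b\in D(J)$, and let $h\in J$ be an ancestor of $a$. Put weight $3$ on $h$ and weight $1$ on each of $a$ and $b$, adding the weights if $h=a$. Take $B=\{h\}$ and $g=\frac32x(h)-x(a)-x(b)$.

Every optimal strategy is compatible with $h$. In $\Gamma$, we have $x(a)+x(b)\le1$, so $g\ge1/2$. In $\widehat\Gamma$, the three nodes are independent. For $q>0$, every optimal strategy is then compatible with all of them, so $g=-1/2$. This is a lever.

Otherwise, every resolved edge with linked ends has clashing ends. Take such an edge $ab$ of minimum total depth, and let $a',b'$ be the parents. Since $a,b$ clash, $a'$ is linked to $b$. By minimality, $a'b$ is not resolved. It is not in $\widehat G$ either, because $ab$ is not. Hence $a'b\notin G$, and symmetrically $ab'\notin G$.

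So the only conflict between the two paths for player 1 is at their last moves. It follows that $a',b'$ share an information set of player 1 in $\Gamma$ but not in $\widehat\Gamma$. They clash because $a,b$ do. Thus $a,b$ is a contested pair.

From now on, we assume that no resolved edge has linked ends.

#### Case 2: $T$ differs on two linked nodes

We will find $J$, nodes $a\in J$ and $b\in D(J)$, and a node $c\notin D(J)$ lying in exactly one of $T(a)$ and $T(b)$. No two of $a,b,c$ will clash, and $b$ will either belong to $J$ or descend from $a$.

This suffices. Put weight $1$ on $c$ alone. For $v\in\{a,b\}$, the difference $\widehat f(v)-f(v)$ is $1$ if $c\in T(v)$ and $0$ otherwise. Hence $d\ne\widehat d$. If $b$ descends from $a$, then $d,\widehat d\in\{0,1\}$. So Lemma A.1 applies.

Suppose first that some node $a$ of a rival set $J$ has a descendant $b$ with $T(b)\ne T(a)$. Take $b$ as close to $a$ as possible. Its parent $e$ has $T(e)=T(a)$, so $e$ belongs to player 1. Choose $c$ in exactly one of $T(e)$ and $T(b)$. One of $e,b$ is joined to $c$ by a resolved edge and so is not linked to $c$. Therefore $c\notin D(J)$. The paths to $e$ and $b$ prescribe the same rival actions, so neither node clashes with $c$. Nor does their ancestor $a$.

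Otherwise, $T$ is constant along every path that starts in a rival set. Choose a triple $(a,b,c)$ of minimum total depth with $a,b$ linked and $c\in T(a)\setminus T(b)$. Whenever $a,b\in D(J)$, minimality gives $a,b\in J$. Hence $a,b$ do not clash. Fix such a $J$. The nodes $a,c$ are not linked, so they do not clash, and $c\notin D(J)$.

If $b,c$ clashed at a rival set $J'$, let $b',c'\in J'$ be their ancestors. Then $a\in T(c)=T(c')$. Also $a\notin T(b)=T(b')$, since $a,b$ are linked. The triple $(c',b',a)$ would contradict minimality.

#### Case 3: $T$ agrees on all linked nodes

We begin with an observation. Let $a,v$ be linked, and let $c_0,\dots,c_m$ be a chain for $a$.

> $(*)$ If no node of the chain other than $a$ lies in $\widehat N(v)$, then it is also a chain for $v$, once $c_0$ is replaced by $v$ in case $c_0=a$. Otherwise, an initial segment of it, or the pair $(c_1,c_0)$, is a chain for $a$ that ends in $\widehat N(v)$.

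The second statement is immediate. For the first, recall that $T(v)=T(a)$. We have $v\ne c_i$ for $i\ge2$, since $c_{i-1}\in\widehat N(c_i)$. We have $v\ne c_1$, since $c_0\in T(c_1)\setminus T(a)$. If $c_0=a$, then $c_1\in T(v)$, as required. If $c_0\ne a$, then $v\ne c_0$, since $c_1\in T(c_0)\setminus T(a)$. In that case $c_0,c_1$ lie outside $T(v)\cup\widehat N[v]=N[v]$.

A *hit* is a linked pair $(a,b)$ together with a chain for $a$ that ends in $\widehat N(b)$. Since the refinement is exposed, some linked pair has $U(a)\not\subseteq U(b)$. By $(*)$, a hit exists. Choose one that minimizes $m$, then the depth of $b$, and then the depth of $a$.

*Step 1: the position of $a$ and $b$.* Let $J$ be any rival set with $a,b\in D(J)$, and let $h\in J$ be the ancestor of $a$. The chain avoids $\widehat N(h)\subseteq\widehat N(a)$. By $(*)$ and minimality, $a=h$. This holds for every such $J$, so $a,b$ do not clash. Fix one such $J$.

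If $b\notin J$, let $e$ be the parent of $b$. By $(*)$ and minimality, no node of the chain other than $a$ lies in $\widehat N(e)$. The same then holds for the ancestor of $b$ in $J$. Using $(*)$, we replace $a$ by that ancestor.

We now have a hit with minimum $m$ in which $a\in J$, the nodes $a,b$ do not clash, and $b$ either belongs to $J$ or descends from $a$.

*Step 2: the shape of the chain.* Put $C=\{c_0,\dots,c_m\}\setminus\{a\}$. Minimality of $m$ gives the following facts.

- **(a)** For $i\ge2$, $c_i\notin N[a]$. Otherwise $a,c_i,\dots,c_m$ is a shorter chain.
- **(b)** The path $c_1,\dots,c_m$ is induced in $\widehat G$.
- **(c)** There is no resolved edge $c_ic_l$ with $i<l$, $l\ge2$, and both ends outside $N[a]$. Otherwise $c_i,c_l,\dots,c_m$ is a shorter chain.
- **(d)** If $c_0\ne a$, then $c_0c_l\notin\widehat G$ for $l\ge3$. Otherwise $c_1,c_0,c_l,\dots,c_m$ is a shorter chain.
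- **(e)** If $m\ge2$, then $c_m$ is the only node of $C$ in $\widehat N(b)$, by $(*)$.

Also, if $m=1$, then $c_0\ne a$. Indeed, $c_1\in\widehat N(b)$ rules out $c_1\in T(a)=T(b)$.

*Step 3: no node of $C$ is linked to another node of $C\cup\{a,b\}$.* We have $c_0\in T(c_1)$. On the other hand, $c_0\notin T(v)$ for $v\in\{a,b,c_0,c_2,\dots,c_m\}$, by (a), (c), and the definition of a chain. So $c_1$ is linked to none of these nodes. If $c_0\ne a$, the symmetric argument applies to $c_0$.

Now let $i\ge2$ and $v\in\{a,b,c_{i+1},\dots,c_m\}$. By (a)–(e) and $(*)$, the sequence $c_0,\dots,c_{i-1}$ is a chain for $v$, once $c_0$ is replaced by $v$ in case $c_1\in T(v)$. It ends in $\widehat N(c_i)$. If $v$ and $c_i$ were linked, this would be a shorter hit.

It follows that $C$ avoids $D(J)$ and that no two nodes of $C\cup\{a,b\}$ clash. The first condition of Lemma A.1 therefore holds for any weights supported on $C$.

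*Step 4: the weights, when $c_m$ is the only node of $C$ in $\widehat N(b)$.* By Step 2, the graph $G[C\setminus N(a)]$ is one of the following:

- the path $c_2,\dots,c_m$, if $c_0=a$;
- the path $c_0,\dots,c_m$;
- the path $c_0,\dots,c_m$ with the additional edge $c_0c_2\in\widehat G$.

In the first two cases, give $c_i\in C$ weight $3^{-i}$. In the third, give $c_0,c_1,c_2$ the weights $2,2,3$, and give $c_i$ weight $3^{2-i}$ for $i\ge3$.

In each case, $G[C\setminus N(a)]$ and $\widehat G[C]$ have unique maximum-weight independent sets. Among $c_1,\dots,c_m$, the first set contains exactly the even-indexed nodes and the second exactly the odd-indexed ones. So $c_m$ belongs to exactly one of the two sets.

Since $T(a)=T(b)$, requiring compatibility with $b$ instead of $a$ excludes $c_m$ and changes nothing else on $C$, in either game. Hence one of $d,\widehat d$ is zero and the other is positive. Lemma A.1 applies.

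*Step 5: the remaining case.* By (e), it remains to treat $m=1$ with $c_0,c_1\in\widehat N(b)$. If $b\in J$, unit weights on $c_0,c_1$ give $d=1$ and $\widehat d=2$. Lemma A.1 applies.

Suppose that $b\notin J$. By Step 1 and $(*)$, the parent $e$ of $b$ is adjacent in $G$ to neither $c_0$ nor $c_1$. So $e$ lies in an information set $\widehat I$ of player 1 in $\widehat\Gamma$. Let $\beta$ be the action leading from $e$ to $b$. The paths to $c_0$ and $c_1$ both visit $\widehat I$ and take an action other than $\beta$. Since $c_0c_1\notin\widehat G$, they take the same action $\gamma$.

Let $z$ be the $\gamma$-child of $e$. Let $c$ be the $\beta$-child of the node of $\widehat I$ on the path to $c_1$. In both graphs:

- $c$ is adjacent to $c_0$, $c_1$, and $z$;
- $z$ is adjacent to neither $c_0$ nor $c_1$; and
- $a$ is adjacent to none of $c_0,c_1,c$, because $a$ is an ancestor of $e$ and its path prescribes nothing at the information set of $\Gamma$ containing $e$.

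The path to $z$ prescribes the same rival actions as the path to $b$. The path to $c$ prescribes only rival actions that the path to $c_1$ prescribes. Hence no two of $a,z,c_0,c_1,c$ clash, and $c\notin D(J)\setminus J$.

Give $c_0,c_1,c$ the weights $2,2,3$. Then $f(a)=3$, $f(z)=2$, and $\widehat f(a)=\widehat f(z)=4$. Lemma A.1 applies to $a$ and its descendant $z$. ∎

### A.6 The dichotomy and its corollaries

**Proof of Theorem 3.6.** The insulated case is Proposition 4.3. The exposed case follows from Proposition 5.5 and Lemmas 5.2 and 5.4.

Both graphs can be built in time $O(|W|^3)$. Each signature takes one graph search, in time $O(|W|^2)$. Comparing signatures within regions takes another $O(|W|^3)$ steps.

Under perfect recall, sequential equilibria exist and are Nash equilibria [11]. Restricting to them can therefore only increase the two ratios, so all lower bounds persist. The upper bounds in Proposition 4.3 use only the two equilibria of Proposition 4.2, which can be taken to be sequential. ∎

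**Proof of Corollary 3.7.** Test for insulation, which determines $\mathrm{CR}$. If the refinement is exposed, then $\mathrm{VR}\ge\tau$. Otherwise, replace the rivals by chance. This preserves player 1's recall and, by Theorems 2.2 and 3.6, the value ratio. The two resulting single-player threshold problems are $\mathsf{NP}$-complete and $\mathsf{\Sigma^p_2}$-complete, respectively, by [3, Theorems 1.1 and 1.2]. They also give hardness, since we can add players who never move. ∎

**Proof of Corollary 3.8.** For part 1, let $S$ be such a subgame, with root $s$. No resolved edge lies within $S$. In both graphs, every $v\in S$ has the same neighbors outside $S$ as $s$ does. Hence $T(v)=T(s)$.

A resolved edge that meets $S$ has its other end in $T(v)$, and an edge of $\widehat G$ that leaves $S$ ends in $\widehat N(v)$. So a chain for $v$ avoids $S$, except possibly for $c_0=v$. The chains for $v$ and for $s$ therefore have the same last nodes, and the signature is constant on $S$.

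For part 2, let $h'$ lie in the same information set of $\Gamma$ as $h$, but in a different one of $\widehat\Gamma$. Let $\beta\ne\gamma$ be actions there, and let $c$ be the $\gamma$-child of $h'$. By perfect recall, the paths to $h$ and $h'$ prescribe the same actions for player 1 in $\Gamma$.

Hence $c\in T(v)$ for every descendant $v$ of the $\beta$-child of $h$. In contrast, $c\notin T(v)$ if $v=h$ or if $v$ descends from the $\gamma$-child of $h$. Under either hypothesis, with $\beta$ and $\gamma$ chosen accordingly, one region contains nodes of both kinds. ∎
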